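\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathrm B}
\newcommand{\one}{\mathbf 1}

\title{A short proof of multipoint connectivity\\ in the branching interlacement process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vanhaelewyn showed that in Zhu's branching interlacement on $\Z^d$, $d\ge9$, any $k$ points are connected by $\lceil d(k-1)/4\rceil-(k-2)$ trajectories, and that no smaller number works for all $k$-tuples. We give a short proof of this theorem and of the formula $\lceil d/4\rceil-1$ for the diameter in dimension $d\ge5$. The upper bound is reduced to the second moment computation for a rooted tree in an Erd\H os--R\'enyi graph. The lower bound follows from one moment inequality for a single trajectory. The proof uses no potential theory for branching random walks, and it needs $k$ moments of the reproduction law in place of $2\lceil d(k-1)/4\rceil$.

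\medskip
MSC 2020 \textit{subject classifications.} 60K35, 60J80, 60D05
\end{abstract}

\section{Introduction}

Sznitman's random interlacement \cite{Sz} is a Poisson cloud of doubly infinite random walk paths, which describes locally the trace of a random walk on a large torus. Declaring two paths adjacent when they share a point turns the cloud into a graph, and one may ask how well connected this graph is. Say that a family of paths \emph{connects} some points if it covers them and induces a connected subgraph. The case of two points was settled by R\'ath and Sapozhnikov, who used capacities, and by Procaccia and Tykesson, who used stochastic dimension. Lacoin and Tykesson then treated any number of points.

\begin{theorem}[\cite{RS}, \cite{PT} for $k=2$; \cite{LT} for $k\ge3$]
Let $d\ge5$. Almost surely, the least $n$ such that any $k$ points of the random interlacement are connected by at most $n$ paths is $\lceil d(k-1)/2\rceil-(k-2)$.
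\end{theorem}

In the branching interlacement, the paths are replaced by random walks indexed by the infinite invariant tree, which goes back to Le Gall and Lin \cite{LGL}. The model was constructed by Angel, R\'ath and Zhu for the geometric reproduction law, and by Zhu \cite{Zhu} in general. Procaccia and Zhang \cite{PZ} found the diameter of its graph in the geometric, nearest-neighbour case. Vanhaelewyn \cite{V} recently extended their result to general laws and to $k$ points. Our purpose is to give a simpler proof of the two theorems of \cite{V}.

\subsection{Statement of results}

Throughout, the reproduction law $\mu$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. The jump law $\theta$ is centered and has finite support, which generates the group $\Z^d$. We fix a level $u>0$ and write $G$ for the intersection graph of the trajectories of the branching interlacement at this level.

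\begin{theorem}\label{thm:diam}
Let $d\ge5$. Almost surely, $\mathrm{diam}(G)=\lceil d/4\rceil-1$.
\end{theorem}

For $k$ points the relevant number is
\[
n(k,d)=\left\lceil\frac{d(k-1)}4\right\rceil-(k-2).
\]

\begin{theorem}\label{thm:k}
Let $d\ge9$ and $k\ge2$, and suppose that $\mu$ has a finite moment of order $k$. Almost surely, any $k$ points of the interlacement are connected by at most $n(k,d)$ trajectories, and some $k$ points of the interlacement are connected by no smaller number of trajectories.
\end{theorem}

In \cite{V} these statements are obtained with moments of order $3$ and $2\lceil d(k-1)/4\rceil$ respectively, so the hypotheses here are weaker.

\subsection{Sketch of proof}

\subsubsection{Heuristics for the upper bound}

About $N=R^{d-4}$ trajectories visit a box of side $R$. For $d\ge9$, two of them meet with probability about $p=R^{8-d}$. If these meetings were independent, we would be looking for a tree with $k$ prescribed leaves in an Erd\H os--R\'enyi graph, which is a classical second moment problem \cite{Sp}.

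We create the missing independence by hand. After a change of measure with bounded density, a trajectory contains any fixed number of \emph{independent} pieces, each placed uniformly in the box. We reserve a different piece for each edge of the tree, and both moments then factorize over the edges. The only geometric input is the probability that two pieces meet. This replaces the trace sets, visible sets and branching capacity estimates which \cite{V} develops along the lines of \cite{RS,LT}.

\subsubsection{Heuristics for the lower bound}

Trajectories that connect the $k$ points can be arranged in a tree, which we root at one of the points. Let $\rho$ be one plus the distance to the other points. We integrate the trajectories out one at a time, starting from the leaves, and bound every intermediate function by a power of the single function $\rho$. Lemma~\ref{lem:moment} shows that the exponents simply add, with a loss of $4$ per edge. If the tree is minimal in a suitable sense, they stay in the range where the lemma applies.

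Two ideas here are taken from \cite{LT,V}: the restriction to trees with no over-efficient subtree, and the slight lowering of the exponents at the leaves. On the other hand, we never expand a trajectory into diagrams. The coloured trees of \cite{V}, their cut and merge operations and the count of their branching vertices are therefore not needed.

Some other ingredients are also borrowed. The induction on the most recent common ancestor in Lemma~\ref{lem:moment} is a standard device, see \cite{AHJ,ASS}. The density condition \eqref{eq:balanced} is the one that Hutchcroft and Peres \cite{HP} found for trees in the component graph of the uniform spanning forest. Lemma~\ref{lem:mtp} is a mass transport identity, and Lemma~\ref{lem:extract} is a Doeblin minorization.

\subsection{Structure of the article}

Section~\ref{sec:def} defines the model and lists the results that we quote. Section~\ref{sec:two} introduces the pieces and shows that any two trajectories meet when $5\le d\le8$. Section~\ref{sec:k} proves Theorem~\ref{thm:k} and completes the proof of Theorem~\ref{thm:diam}.

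\section{Definitions, notations and known results}\label{sec:def}

\subsection{Notations and classical estimates}

Let $d\ge5$. We write $\|\cdot\|$ for the supremum norm, $\langle x\rangle=1+\|x\|$ and $\B(r)=\{x\in\Z^d:\|x\|\le r\}$. Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d,k,u,\mu,\theta$.

The following random walk estimates are standard, see \cite[Chapters 2 and 4]{LL}:
\begin{gather}
\sup_x\theta^{*n}(x)\lesssim(n+1)^{-d/2},\qquad \sum_{n\ge0}\theta^{*n}(x)\lesssim\langle x\rangle^{2-d},\label{eq:rw}\\
\sum_{n=R^2}^{2R^2}\theta^{*n}(x)\gtrsim R^{2-d}\qquad\text{for all large integers $R$ and all $x\in\B(4R)$.}\label{eq:lclt}
\end{gather}
The last one is the local limit theorem, summed over $n$ so that periodicity plays no role. The first one also holds for a sum of $n$ independent jumps with laws $\theta$ or $\theta(-\,\cdot)$, since at least half of them have the same law. For fixed $a\in(2,d)$ we have \cite[Proposition 1.7]{HHS}
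\begin{equation}\label{eq:conv}
\sum_{y}\langle x-y\rangle^{2-d}\langle y\rangle^{-a}\lesssim\langle x\rangle^{2-a}.
\end{equation}
We also use Kolmogorov's estimate \cite{KNS}: a Galton--Watson tree with reproduction law $\mu$ reaches generation $n$ with probability asymptotic to $2/(\sigma^2n)$.

\subsection{Infinite critical trees and tree-indexed random walks}

The \emph{infinite invariant tree} has a spine $\xi_0,\xi_1,\dots$, where $\xi_0$ is the root and $\xi_{t+1}$ is a child of $\xi_t$. Vertices off the spine are called \emph{normal}. The number of normal children of $\xi_0$ has law $\mu$. For $t\ge1$, the vertex $\xi_t$ has $i$ normal children with probability $(i+1)\mu(i+1)$. Each normal child is the root of a Galton--Watson tree with reproduction law $\mu$, and all these choices are independent. The subtree rooted at $\xi_1$ is \emph{Kesten's tree}. The \emph{bush} of index $t$ consists of $\xi_t$, its normal children and their descendants.

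The walk $(X_v)$ indexed by the tree has independent increments along the edges. From parent to child, their law is $\theta$ off the spine and $\theta(-\,\cdot)$ on the spine. This orientation is that of \cite{Zhu}; it matters only for non-symmetric $\theta$, where it is needed for the shift invariance below. We write $\P_x$ for the law of the walk with $X_{\xi_0}=x$, and $S_t=X_{\xi_t}$. Seen from their base points $S_t$, the bushes of index $t\ge1$ are i.i.d.\ and independent of $(S_t)_{t\ge0}$.

Let $\ell(K)$ be the number of vertices $v$ with $X_v\in K$. Each generation of a critical Galton--Watson tree has mean size $1$. Hence \eqref{eq:rw} and \eqref{eq:conv} give $\E_x[\ell(\{y\})]\lesssim\langle x-y\rangle^{4-d}$. In particular, for $R\ge1$ and all $x,y\in\Z^d$,
\begin{equation}\label{eq:green}
\E_x[\ell(\B(R))]\lesssim R^4,\qquad \sum_{z\in\B(R)}\E_z[\ell(\{y\})]\lesssim R^4 .
\end{equation}

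\subsection{Branching interlacements}

We recall the construction of \cite[Section 2]{Zhu}. Give the tree its planar structure: $\xi_1$ is the extreme child of the root, and for $t\ge1$ the rank of $\xi_{t+1}$ among its siblings is uniform. The depth-first order from infinity labels the vertices by $\Z$, with label $0$ at the root, and turns the walk into a sequence $w=(w(n))_{n\in\Z}$. The measure $\mathbb M=\sum_x\P_x$ is invariant under the shift of this sequence.

A \emph{trajectory} is a sequence modulo shift. We write $y\in w$ or $w\cap K$ with reference to its range. Let $H_K=\inf\{n:w(n)\in K\}$. The measure $\nu$ on trajectories is characterized by
\[
\int_{w\cap K\ne\emptyset}F\,d\nu=\mathbb M[F;\,H_K=0]
\]
for all finite $K$ and all shift-invariant $F\ge0$. The \emph{branching interlacement} $\omega$ is the Poisson process with intensity $u\nu$. Its points in $\Z^d$ are those of the set $\mathcal I=\bigcup_{w\in\omega}\mathrm{Range}(w)$.

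\begin{lemma}\label{lem:mtp}
For finite $K$ and shift-invariant $F\ge0$,
\[
\int_{w\cap K\ne\emptyset}F\,d\nu=\sum_{x\in K}\E_x\Big[\frac F{\ell(K)}\Big].
\]
\end{lemma}
\begin{proof}
By shift invariance, the right-hand side equals
\[
\sum_{j\ge0}\mathbb M\Big[\frac F{\ell(K)};\,w(0)\in K,\,H_K=-j\Big]
=\sum_{j\ge0}\mathbb M\Big[\frac F{\ell(K)};\,w(j)\in K,\,H_K=0\Big]=\mathbb M[F;\,H_K=0].\qedhere
\]
\end{proof}

Taking $K=\{y\}$, and then $K=\B(r)$ together with Jensen's inequality and \eqref{eq:green}, we get
\begin{equation}\label{eq:nu}
\int_{y\in w}F\,d\nu\le\E_y[F],\qquad \nu\big(w\cap\B(r)\neq\emptyset\big)\gtrsim r^{d-4}.
\end{equation}
In particular $\omega$ is infinite. Finally, the Mecke formula \cite[Chapter 4]{LP} states that, for $f\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{w_1,\dots,w_n\in\omega\text{ distinct}}f\big(w_1,\dots,w_n;\,\omega\setminus\{w_1,\dots,w_n\}\big)
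=u^n\int\E f(w_1,\dots,w_n;\omega)\,d\nu^{\otimes n}.
\end{equation}

\section{Intersection of two trajectories}\label{sec:two}

\subsection{Pieces of a trajectory}

Let $R$ be a large integer and $K=\B(2R)$. For $t\ge1$, let $\mathcal G_t$ be the Galton--Watson tree rooted at the first normal child of $\xi_t$, or the empty tree if there is no such child. Let $U_t$ be the set of vertices of $\mathcal G_t$ in generations $R^2$ to $2R^2$, and set
\[
V_t=\{v\in U_t:\|X_v-S_t\|\le R\},\qquad A_t=\{X_v-S_t:v\in V_t\}\subset\B(R).
\]
Call $t$ \emph{tall} if $U_t\ne\emptyset$. Since $\xi_t$ has a normal child with probability $1-\mu(1)>0$, Kolmogorov's estimate shows that $t$ is tall with probability $q\asymp R^{-2}$. Let $(U,V,A)$ be distributed as $(U_t,V_t,A_t)$ given that $t$ is tall.

\begin{definition}
A \emph{piece} is a random set distributed as $\Gamma=Y+A$, where $Y$ is uniform on $K$ and independent of $A$. For $D\subset\Z^d$ we put $\varphi(D)=\P(\Gamma\cap D\ne\emptyset)$. Thus $p=\E[\varphi(\Gamma)]$ is the probability that two independent pieces meet.
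\end{definition}

\begin{lemma}\label{lem:pieces}
If $5\le d\le8$, then $p\gtrsim1/\log R$. If $d\ge9$, then
\[
p\gtrsim R^{8-d}\qquad\text{and}\qquad\E[\varphi(\Gamma)^2]\lesssim p^2 .
\]
\end{lemma}
\begin{proof}
By the central limit theorem,
\[
\E|V|=\frac{1-\mu(1)}q\sum_{h=R^2}^{2R^2}\theta^{*(h+1)}(\B(R))\asymp R^4 .
\]
Let $n_j$ be the number of ordered pairs $(v_1,v_2)\in U^2$ at distance $j$ in the tree. It vanishes for $j>4R^2$. There are $R^2+1$ choices for the generation of $v_1$, and then at most $j+1$ for that of the most recent common ancestor. These two determine the generation of $v_2$. In a Galton--Watson tree, the mean number of pairs with these three generations prescribed is at most $\max(1,\sigma^2)$. Dividing by $q$, we obtain
\begin{equation}\label{eq:nj}
\E[n_j]\lesssim R^4(j+1),\qquad\text{and so}\qquad\E[|A|^2]\le\sum_{j\le4R^2}\E[n_j]\lesssim R^8 .
\end{equation}

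Let primes denote an independent copy, and place the base points of both bushes at $0$. Let $r(x)$ be the number of pairs $(v,v')\in V\times V'$ with $X_v-X'_{v'}=x$. Then $r$ has support $A-A'$, and $\E\sum_xr(x)\asymp R^8$. Moreover $\sum_xr(x)^2$ is at most the number of $(v_1,v_2,v_1',v_2')\in U^2\times U'^2$ such that $X_{v_1}-X_{v_2}=X'_{v_1'}-X'_{v_2'}$. Given the two trees, if the two pairs are at distances $j$ and $j'$, this equality has probability $\lesssim(j+j'+1)^{-d/2}$ by \eqref{eq:rw}. Therefore
\[
\E\sum_xr(x)^2\lesssim R^8\sum_{j,j'\le4R^2}\frac{(j+1)(j'+1)}{(j+j'+1)^{d/2}}\lesssim R^8\Lambda,
\qquad\text{where }\Lambda=\sum_{s=1}^{9R^2}s^{3-d/2}.
\]
By the Cauchy--Schwarz inequality, $\E|A-A'|\gtrsim R^8/\Lambda$. Now $A-A'\subset K$, and $Y'-Y$ takes each value in $K$ with probability at least $2^{-d}/|K|$. Hence
\[
p=\P(Y'-Y\in A-A')\gtrsim R^{8-d}/\Lambda .
\]
The bounds on $p$ follow, because $\Lambda$ is of order $R^{8-d}$ for $d\le7$, of order $\log R$ for $d=8$, and bounded for $d\ge9$.

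Finally, a union bound gives $\varphi(D)\le|D|\,\E|A|/|K|\lesssim|D|R^{4-d}$. By \eqref{eq:nj} we get $\E[\varphi(\Gamma)^2]\lesssim R^{16-2d}$, which is $\lesssim p^2$ when $d\ge9$.
\end{proof}

We now find independent pieces inside one walk. Let $\tau_1<\tau_2<\cdots$ be the tall indices, let $\tau_0=0$, and set
\[
Y_j=S_{\tau_j}\quad(j\ge0),\qquad\Gamma_j=Y_j+A_{\tau_j}\quad(j\ge1).
\]
The set $\Gamma_j$ is visited by the bush of index $\tau_j$.

\begin{lemma}\label{lem:extract}
For each $L\ge1$ there is a constant $C_L$ with the following property. For all large $R$ and all $x\in K$, there is a probability measure $\Q_x\le C_L\P_x$ under which $\Gamma_1,\dots,\Gamma_L$ are independent pieces and $\tau_L\le2LR^2$.
\end{lemma}
\begin{proof}
Under $\P_x$ the pairs $(\tau_j-\tau_{j-1},Y_j-Y_{j-1})$ are i.i.d. They are independent of the sets $A_{\tau_j}$, which are i.i.d.\ copies of $A$. For $y\in\B(4R)$, \eqref{eq:lclt} and $q\asymp R^{-2}$ give
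\[
\kappa(y):=\P_x(\tau_1\le2R^2,\ Y_1-Y_0=y)=\sum_{t=1}^{2R^2}q(1-q)^{t-1}\theta^{*t}(-y)\gtrsim R^{-d}.
\]
Define $\Q_x$ by
\[
\frac{d\Q_x}{d\P_x}=\prod_{j=1}^L\frac{\one\{Y_j\in K,\ \tau_j-\tau_{j-1}\le2R^2\}}{|K|\,\kappa(Y_j-Y_{j-1})}.
\]
This density is bounded uniformly in $R$ and $x$. Under $\Q_x$, the vector $(Y_1,\dots,Y_L)$ takes each value in $K^L$ with probability $|K|^{-L}$. Since the density does not involve the sets $A_{\tau_j}$, they remain i.i.d.\ copies of $A$, independent of this vector.
\end{proof}

\subsection{Proof for $5\le d\le8$}

\begin{proposition}\label{prop:low}
Let $5\le d\le8$. Two independent walks with laws $\P_x$ and $\P_{x'}$ meet almost surely, for all $x,x'\in\Z^d$.
\end{proposition}
\begin{proof}
Let $R_j=j!$ and $t_j=2(R_1^2+\dots+R_j^2)$. Let $\mathcal F_j$ be generated by the spines and bushes of the two walks up to index $t_j$. Let $E_j\in\mathcal F_j$ be the event that some point is visited by both walks through bushes with indices in $(t_{j-1},t_j]$.

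We have $t_{j-1}/R_j^2\lesssim j^{-2}$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely both spines lie in $\B(2R_j)$ at time $t_{j-1}$ for all large $j$. For such $j$, Lemma~\ref{lem:extract} with $L=1$ and $R=R_j$, followed by Lemma~\ref{lem:pieces}, gives
\[
\P(E_j\mid\mathcal F_{j-1})\ge C_1^{-2}p\gtrsim\frac1{\log R_j}\ge\frac1{j\log j}.
\]
Thus $\sum_j\P(E_j\mid\mathcal F_{j-1})=\infty$ almost surely. By L\'evy's conditional Borel--Cantelli lemma \cite[Chapter 4]{Du}, infinitely many of the $E_j$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam} for $5\le d\le8$]
By the first inequality in \eqref{eq:nu}, $\nu$ is dominated by the image of $\sum_x\P_x$. So $\nu^{\otimes2}$-almost every pair of trajectories meets. By \eqref{eq:mecke}, $G$ is almost surely a complete graph. It is infinite, so its diameter is $1=\lceil d/4\rceil-1$.
\end{proof}

\section{Connecting $k$ points}\label{sec:k}

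\subsection{Proof of the upper bound}

In this subsection $d\ge9$ and $k\ge2$. Put
\[
\gamma=\frac{d-8}4,\qquad m=\lceil(k-1)\gamma\rceil=n(k,d)-k .
\]
Say that $k$ subsets of $\Z^d$ are \emph{joined} by a family of trajectories if, together with the ranges of these trajectories, they have a connected intersection graph.

\begin{proposition}\label{prop:upper}
Let $X^0,\dots,X^{k-1}$ be independent walks with laws $\P_{x_0},\dots,\P_{x_{k-1}}$, independent of $\omega$. Almost surely, their ranges are joined by at most $m$ trajectories of $\omega$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:k}]
Since $\nu$ is dominated by the image of $\sum_x\P_x$, the proposition holds for $\nu^{\otimes k}$-almost every $k$-tuple of trajectories. By \eqref{eq:mecke}, almost surely any $k$ distinct trajectories of $\omega$ belong to a connected family of at most $k+m=n(k,d)$ trajectories. Any $k$ points of $\mathcal I$ are covered by $k$ distinct trajectories, because $\omega$ is infinite.
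\end{proof}

The proposition follows by a zero--one argument from the next lemma, in which it is important that $c$ is uniform.

\begin{lemma}\label{lem:second}
There is $c>0$ such that the following holds, in the setting of Proposition~\ref{prop:upper}, for all $x_0,\dots,x_{k-1}$ and all $t\ge1$. With probability at least $c$, the $k$ sets visited by the bushes of positive index of $X^0,\dots,X^{k-1}$ are joined by at most $m$ trajectories of $\omega$ that avoid $\B(t)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $E$ be the event in question. Let $\mathcal F_t$ be generated by the spines and bushes of the $X^i$ up to index $t$, and by the trajectories of $\omega$ that hit $\B(t)$. Given $\mathcal F_t$, the remaining bushes are distributed as the bushes of positive index of walks started at the points $S^i_t$. The remaining trajectories are independent of them and keep their law. So $\P(E\mid\mathcal F_t)\ge c$ for every $t$. By L\'evy's zero--one law, $\P(E\mid\mathcal F_t)\to\one_E$ almost surely, whence $\P(E)=1$.
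\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
\textit{The tree.} Let $\mathcal H$ consist of the path $1,\dots,m$ and of $k$ leaves $o_0,\dots,o_{k-1}$, where $o_i$ is attached to $\max(1,\lceil i\gamma\rceil)$. It has $L=m+k-1$ edges, which we number from $1$ to $L$. For $J\subset\{1,\dots,m\}$, let $e(J)$ be the number of edges with both ends in $J\cup\{o_0,\dots,o_{k-1}\}$. We claim that
\begin{equation}\label{eq:balanced}
(d-8)\,e(J)\le(d-4)\,|J| .
\end{equation}
Both sides are additive over the maximal intervals of $J$, so we may take $J=\{a+1,\dots,a+l\}$. If $s$ leaves are attached to $J$, then $[a,a+l]$ contains $s$ multiples of $\gamma$, so $(s-1)\gamma\le l$. As $e(J)=l+s-1$, this is \eqref{eq:balanced}.

\medskip\noindent\textit{The supply of walks.} Let $M\ge1$ be a constant, to be fixed later. Take $R$ so large that all the $x_i$ lie in $K=\B(2R)$ and $t^dR^{4-d}\le1/M$. Let $\Q_x$ be given by Lemma~\ref{lem:extract} for this $L$, and let $\Q=|K|^{-1}\sum_{x\in K}\Q_x$. Call a walk \emph{good} if it avoids $\B(t)$ and $\ell(K)\le MR^4$, and \emph{bad} otherwise. By \eqref{eq:green} and Markov's inequality,
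\begin{equation}\label{eq:bad}
\Q(\text{bad})\le\frac{C_L}{|K|}\sum_{x\in K}\P_x(\text{bad})\lesssim t^dR^{4-d}+\frac1M\lesssim\frac1M .
\end{equation}
Put $N=u|K|/(mC_LMR^4)\asymp R^{d-4}/M$. For shift-invariant $F\ge0$, Lemma~\ref{lem:mtp} gives
\[
mN\,\Q[F;\text{good}]\le u\sum_{x\in K}\E_x\Big[\frac F{\ell(K)};\text{good}\Big]\le u\int_{w\cap\B(t)=\emptyset}F\,d\nu .
\]
Let $\Pi_1,\dots,\Pi_m$ be independent Poisson processes of walks, each with intensity $N\Q$. By this comparison of intensities, we can couple them with $\omega$ so that all their good walks are trajectories of $\omega$. We may also assume that $X^i$ has law $\Q_{x_i}$, since this changes the constant $c$ by a factor of at most $C_L^k$. Every walk $w$ in play now carries $L$ independent pieces $\Gamma_1(w),\dots,\Gamma_L(w)$.

\medskip\noindent\textit{The two moments.} Put $w_{o_i}=X^i$. Let $Z$ be the number of $(w_1,\dots,w_m)\in\Pi_1\times\dots\times\Pi_m$ such that
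\[
\Gamma_e(w_a)\cap\Gamma_e(w_b)\ne\emptyset\qquad\text{for every edge $e=\{a,b\}$ of $\mathcal H$}.
\]
Let $Z'\le Z$ count those tuples in which $w_1,\dots,w_m$ are all good. It is enough to bound $\P(Z'>0)$ from below. Different edges use different pieces, so \eqref{eq:mecke} for the processes $\Pi_a$ gives
\[
\E[Z]=N^mp^L .
\]

For the second moment, sort pairs of tuples by the set $J$ of coordinates in which they agree. The probability that both tuples are counted is again a product over the edges. An edge contributes $p$, $\E[\varphi(\Gamma)^2]$ or $p^2$, according as two, one or none of its ends lie in $J\cup\{o_0,\dots,o_{k-1}\}$. By Lemma~\ref{lem:pieces} and \eqref{eq:balanced},
\[
\frac{\E[Z^2]}{\E[Z]^2}\lesssim\sum_JN^{-|J|}p^{-e(J)}\lesssim M^m\sum_JR^{(d-8)e(J)-(d-4)|J|}\lesssim M^m .
\]

It remains to discard the bad walks. For each $a$, condition on $w_a$ and integrate over the other walks. The Cauchy--Schwarz inequality, Lemma~\ref{lem:pieces} and \eqref{eq:bad} then give
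\[
\E[Z-Z']\le N^m\sum_{a=1}^mp^{L-\deg a}\,\Q\Big[\prod_{e\ni a}\varphi(\Gamma_e);\,\text{bad}\Big]
\lesssim N^mp^L\,\Q(\text{bad})^{1/2}\lesssim M^{-1/2}\,\E[Z].
\]
None of the implied constants depends on $M$, $R$, $t$ or the $x_i$. Fix $M$ so that $\E[Z']\ge\E[Z]/2$. Then $\P(Z'>0)\ge\E[Z']^2/\E[Z^2]\gtrsim M^{-m}$.
\end{proof}

\subsection{Proof of the lower bound}

In this subsection $d\ge5$, $k\ge2$, and $\mu$ has a finite moment of order $k$.

\begin{proposition}\label{prop:lower}
For distinct $x_1,\dots,x_k\in\Z^d$,
\[
\P\big(x_1,\dots,x_k\text{ are connected by fewer than $n(k,d)$ trajectories}\big)\lesssim\max_{i\ne j}\|x_i-x_j\|^{-1/2}.
\]
\end{proposition}

Both theorems follow from this estimate, by the same concluding argument as in \cite{LT,V}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:k}]
Let $\eta>0$. By \eqref{eq:nu} and translation invariance, there is $r$ such that each translate of $\B(r)$ misses $\mathcal I$ with probability at most $\eta/k$. Take $k$ such translates at mutual distance at least $\lambda$. By Proposition~\ref{prop:lower}, the probability that some choice of one point in each is connected by fewer than $n(k,d)$ trajectories is $\lesssim r^{dk}\lambda^{-1/2}$. This is below $\eta$ for large $\lambda$. So with probability at least $1-2\eta$, some $k$ points of $\mathcal I$ require at least $n(k,d)$ trajectories. As $\eta$ is arbitrary, this holds almost surely.
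\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam} for $d\ge9$]
Take $k=2$, so that $n(2,d)=\lceil d/4\rceil$. The proof of the upper bound shows that any two trajectories lie in a connected family of at most $\lceil d/4\rceil$ trajectories. By the lower bound, there are two trajectories that lie in no smaller connected family.
\end{proof}

We turn to the one estimate behind Proposition~\ref{prop:lower}. Let $D\subset\Z^d$ have between $1$ and $k$ points, and set
\[
\rho(y)=\min_{z\in D}\langle y-z\rangle .
\]
Since $\rho(y)^{-a}\le\sum_{z\in D}\langle y-z\rangle^{-a}$, the bound \eqref{eq:conv} gives, uniformly in $D$,
\begin{equation}\label{eq:convrho}
\sum_y\langle x-y\rangle^{2-d}\rho(y)^{-a}\lesssim\rho(x)^{2-a}\qquad\text{for fixed }a\in(2,d).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $I$ be a set with $1\le|I|\le k-1$. Let $(b_i)_{i\in I}$ be positive numbers whose sum $b_I$ is less than $d-4$. Then, with a constant that may depend on the $b_i$ but not on $x$ or $D$,
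\[
\E_x\Big[\prod_{i\in I}\sum_v\rho(X_v)^{-4-b_i}\Big]\lesssim\rho(x)^{-b_I}.
\]
\end{lemma}
\begin{proof}
We prove the following by induction on $|I|$. The stated bound holds for the invariant tree and for Kesten's tree, and the better bound $\rho(x)^{-2-b_I}$ holds for a Galton--Watson tree, all of whose vertices we regard as normal.

Expand the product as a sum over tuples $(v_i)_{i\in I}$, and group the tuples by their most recent common ancestor $v$. We claim that, given that $v$ is in the tree and $X_v=y$, its group has expected contribution
\begin{equation}\label{eq:claim}
\lesssim\rho(y)^{-4-b_I}\ \text{ if $v$ is normal},\qquad\lesssim\rho(y)^{-2-b_I}\ \text{ if $v$ is on the spine}.
\end{equation}

For $|I|=1$ the contribution is exactly $\rho(y)^{-4-b_I}$, so let $|I|\ge2$. Each $v_i$ either equals $v$ or lies in the subtree of a child of $v$. If $v$ has $n$ normal children, there are at most $(n+2)^{|I|}$ such allocations. This number has bounded expectation, because $\mu$ has a moment of order $|I|+1$. An allocation partitions $I$ into blocks: a singleton for each $i$ with $v_i=v$, and one block for each child that is used. There are at least two blocks, since $v$ is the most recent common ancestor.

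Given the number of children and the allocation, the blocks contribute independent factors. A singleton with $v_i=v$ contributes $\rho(y)^{-4-b_i}\le\rho(y)^{-2-b_i}$. The children of $v$ are within bounded distance of $y$, so by induction a block $J$ allocated to a normal child has expected contribution $\lesssim\rho(y)^{-2-b_J}$. A block $J$ allocated to the child on the spine has expected contribution $\lesssim\rho(y)^{-b_J}$. Multiplying at least two such factors, at most one of which is of the last kind, gives \eqref{eq:claim}.

We now sum over $v$. For a Galton--Watson tree rooted at $x$, the mean number of vertices at $y$ is $\lesssim\langle x-y\rangle^{2-d}$. So \eqref{eq:convrho} with $a=4+b_I$ gives the bound $\rho(x)^{-2-b_I}$. For an infinite tree, this computation and \eqref{eq:claim} show that the vertices $v$ of a bush based at $y$ contribute $\lesssim\rho(y)^{-2-b_I}$ in total. The spine visits $y$ on average $\lesssim\langle x-y\rangle^{2-d}$ times, so \eqref{eq:convrho} with $a=2+b_I$ gives the bound $\rho(x)^{-b_I}$.
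\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\textit{Minimal schemes.} A \emph{scheme} is a finite tree $T$ with $j\ge1$ marked leaves and $n\ge1$ unmarked vertices, where the marks are distinct points among $x_1,\dots,x_k$. It is \emph{realized} if distinct trajectories of $\omega$ can be assigned to its unmarked vertices so that adjacent trajectories meet and each mark lies on the trajectory next to it. Its \emph{deficit} is the integer
\[
\Delta(T)=d(j-1)-4(|T|-2),\qquad\text{where }|T|=n+j .
\]
The deficit is positive exactly when $n<n(j,d)$. Call $T$ \emph{minimal} if $\Delta(T)\ge1$ while $\Delta(T')\le0$ for every proper subtree $T'$ that is a scheme.

Suppose that fewer than $n(k,d)$ trajectories connect the points. Take a spanning tree of this family, and attach each $x_i$ to a trajectory that contains it. This is a realized scheme with positive deficit, and it contains a realized minimal scheme. The number of minimal schemes is bounded in terms of $k$ and $d$. So we fix a minimal scheme $T$ and bound the probability that it is realized. Note that $j\ge2$, as otherwise $\Delta(T)\le0$. Also every leaf is marked, since deleting an unmarked leaf raises the deficit.

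\medskip\noindent\textit{The exponents.} Root $T$ at a marked leaf, with mark $x_*$, and let $o$ be its neighbour. Let $D$ be the set of the other marks, and define $\rho$ accordingly. For a vertex $a$ other than the root, let $T_a$ be the subtree formed by $a$ and its descendants, let $j_a\ge1$ be its number of marks, and put
\[
\beta_a=dj_a-4|T_a| .
\]
These numbers have three properties.
\begin{itemize}
\item If $a$ is unmarked, the sum of $\beta_{a'}$ over its children $a'$ is $\beta_a+4=\Delta(T_a)+d-4$. By minimality, this is at most $d-4$.
\item If $a\ne o$, then $\beta_a\ge1$. Indeed $\beta_a=d-4$ if $a$ is marked, and $\beta_a=\Delta(T)-\Delta(T\setminus T_a)\ge1$ by minimality if it is not.
\item Finally, $\beta_o+4=\Delta(T)\ge1$.
\end{itemize}
Set $b_a=\beta_a-j_a/(2k)$. Then $b_o+4\ge1/2$. Moreover, each unmarked vertex $a$ has between $1$ and $k-1$ children $a'$, and they satisfy
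\begin{equation}\label{eq:exponents}
b_{a'}>0,\qquad\sum_{a'}b_{a'}=b_a+4<d-4 .
\end{equation}

\medskip\noindent\textit{Integration from the leaves.} For a marked vertex $a$ other than the root, let $h_a$ be the indicator function of its mark. For an unmarked vertex $a$, consider the assignments of trajectories to the unmarked vertices of $T_a$ that satisfy all the incidences prescribed by $T_a$, and in which the trajectory of $a$ contains $y$. Let $h_a(y)$ be the measure of this set for the product of copies of $\nu$. We claim that
\[
h_a(y)\lesssim\rho(y)^{-4-b_a}\qquad\text{for all }y\in\Z^d.
\]

This is clear for marked vertices, since $\rho=1$ on $D$. Let $a$ be unmarked, and suppose that the claim holds for its children. Once the trajectory $w$ of $a$ is fixed, the integrals over the subtrees $T_{a'}$ factorize. By a union bound over the meeting point, the factor of $a'$ is at most $\sum_{z\in w}h_{a'}(z)$. We then use \eqref{eq:nu} and Lemma~\ref{lem:moment}, which applies by \eqref{eq:exponents}:
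\[
h_a(y)\le\int_{y\in w}\ \prod_{a'}\sum_{z\in w}h_{a'}(z)\,d\nu(w)
\lesssim\E_y\Big[\prod_{a'}\sum_v\rho(X_v)^{-4-b_{a'}}\Big]\lesssim\rho(y)^{-4-b_a}.
\]
This proves the claim. By \eqref{eq:mecke},
\[
\P(T\text{ is realized})\le u^nh_o(x_*)\lesssim\rho(x_*)^{-1/2}\le\max_{i\ne i'}\|x_i-x_{i'}\|^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
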